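# Pinned and Running Kinks in Damped Hyperbolic Models with Quasi-Discrete Nonlinearities: The Front Law for All Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the generalized damped Born–Infeld equation of Rotstein, Zhabotinsky and Epstein describes fronts of the non-homogeneous Klein–Gordon equation for all time. Every smooth, linearly stable front motion is followed, within the square of the kink width, by an exponentially stable solution. This holds in every dimension, without symmetry, for time-dependent media and for arbitrarily weak damping. Stable running fronts give exact, stable pulsating kinks. In periodic media with weak damping these coexist with pinned kinks.

## 1. Introduction

Wave equations whose nonlinearity is concentrated near an array of sites arise in models of crystal dislocations and Josephson junctions. Rotstein, Zhabotinsky and Epstein [1] considered

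$$\epsilon^2\phi_{tt}+\epsilon^2\gamma\phi_t=\epsilon^2\Delta\phi+\beta(t,x)\,[f(\phi)+\epsilon h],\qquad 0<\epsilon\ll1. \tag{1}$$

Here $\beta>0$ describes the medium, typically as a sum of Gaussians centered on points, lines or circles, and $h$ is a bias. We take $\gamma>0$, and $f$ smooth and odd, with $f>0$ on $(0,1)$ and $f(1)=0>f'(1)$. Extending the formal analyses [2, 3], they derived a law of motion for the front. From it they predicted pinning in one dimension and the stabilization of circular domains in two.

The rigorous theory of such limits concerns bounded time intervals. Jerrard [4] treated $\beta=1$, $\gamma=h=0$. Galvão-Sousa and Jerrard [5] added a bias and a Lorentzian background, and del Pino, Jerrard and Musso [6] obtained expansions to all orders in the setting of [4]. In a different scaling, where damping dominates inertia, the limit is mean curvature flow [7, 8]. For infinite times, Gallay and Joly [9] proved the stability of travelling fronts in a homogeneous one-dimensional medium. Pulsating bistable fronts have been studied for parabolic equations [10], where a comparison principle is available. Pinning and propagation are statements about $t\to\infty$ in a non-homogeneous medium, so these results do not decide the predictions of [1].

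Our goal is to justify the front law uniformly in time. The difficulty is that an accelerating front does work on the waves around it. Energy estimates then yield a growth rate $C-\gamma$, which is useless for weak damping. We estimate instead a quantity of the size of the wave action, whose adiabatic invariance is a classical principle [11]. The tool is a Hilbert transform in time, a device I know from parabolic theory [12]. The scheme of a high-order approximation followed by a linear estimate comes from [13, 6], and the lower bound in Lemma 2 is a version of the spectral estimates of [13, 14].

In Section 2 we state and prove the two main theorems. In Section 3 we apply them to periodic one-dimensional media and obtain hysteresis. In Section 4 we treat pinned curves without symmetry. Section 5 contains our conclusions.

## 2. Front Dynamics: The Equation of Motion

### 2.1 Assumptions and results

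Let $q''+f(q)=0$, $q(0)=0$, $q(\pm\infty)=\pm1$, and put $\hat h=2h/\int q'^2$. Introduce

$$g=\beta(-dt^2+|dx|^2),\qquad dm=e^{\gamma t}\beta\,dt\,dx,\qquad \mathcal L=\operatorname{div}_m\nabla_g=\beta^{-1}(\Delta-\partial_t^2-\gamma\partial_t).$$

Then (1) reads $\mathcal L\phi+\epsilon^{-2}(f(\phi)+\epsilon h)=0$. Our assumptions are as follows.

- The domain $\Omega$ is $\mathbb R^l\times\mathbb T^{n-l}$, or a smooth bounded domain in $\mathbb R^n$, $n\le3$, with Neumann conditions. The function $\beta$ and all its derivatives are bounded, and $\inf\beta>0$.
- For $t\ge-1$ the front $\Gamma_t$ is a compact hypersurface separating $\Omega$ into $\Omega_\pm(t)$.
- The front is *regular*. This means that its area is bounded and its normal speed is at most $v_0<1$. Also, its signed distance function has bounded space-time derivatives of all orders in a collar of fixed width that avoids $\partial\Omega$.

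The $g$-geodesics normal to $\Gamma=\bigcup_t\{t\}\times\Gamma_t$ give coordinates $(y,z)$, $y\in\Gamma$, in a collar of fixed width, with $z>0$ in $\Omega_+$. In these coordinates

$$g=dz^2+g_{ab}(y,z)\,dy^ady^b,\qquad \mathcal L=\partial_z^2+H\partial_z+\mathcal L_z,\qquad H=\mathcal Lz,$$

where $\mathcal L_z$ differentiates only in $y$. All coefficients have uniformly bounded derivatives. The front law is

$$H+\hat h=0\quad\text{on }\Gamma. \tag{2}$$

For a graph $x_2=s(t,x_1)$ put $Q=1+s_{x_1}^2-s_t^2$. Then $H$ is the $m$-divergence of the unit normal $(s_t,-s_{x_1},1)/\sqrt{\beta Q}$, and (2) becomes the equation of [1]:

$$(1-s_t^2)s_{x_1x_1}+2s_{x_1}s_ts_{x_1t}-(1+s_{x_1}^2)s_{tt}-\Big(\gamma s_t+\frac{\beta_{x_2}-\beta_{x_1}s_{x_1}+\beta_ts_t}{2\beta}\Big)Q-\hat h\sqrt\beta\,Q^{3/2}=0.$$

Displacing the front to $z=\alpha(y)$ changes $H$, to first order, by

$$J\alpha=-\mathcal L_0\alpha+H_z(y,0)\,\alpha .$$

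Let $\|\alpha[t]\|_j$ be the $H^j\times H^{j-1}$ norm on $\Gamma_t$ of $\alpha$ and its normal time derivative. We call $\Gamma$ *stable* if there is $\mu_0>0$ such that, for every $j\in\mathbb Z$, solutions of $J\alpha=0$ satisfy

$$\|\alpha[t]\|_j\le C_je^{-\mu_0(t-t_0)}\|\alpha[t_0]\|_j,\qquad t\ge t_0. \tag{3}$$

Fix an integer $k\ge2$ with $k>n/2$, taking $k=2$ in the Neumann case. Let $Z=H^k\times H^{k-1}$, with the boundary condition if there is one, and write $\phi[t]=(\phi,\phi_t)(t)$. Outside the collar, $q(z/\epsilon)$ means $\pm1$ in $\Omega_\pm$. Fix $0<\mu<\min(\mu_0,\gamma/2)$. The number $\gamma/2$ is the decay rate of linear waves in the pure phases.

**Theorem 1.** *Let $\Gamma$ be a regular, stable solution of (2). There are $C,K$ such that, for all small $\epsilon$, equation (1) has a solution $\phi^\epsilon$ on $t\ge0$ with the following properties.*

*(a) Every solution with $\|\phi[0]-\phi^\epsilon[0]\|_Z\le\epsilon^{10K}$ is global, and*

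$$\|\phi[t]-\phi^\epsilon[t]\|_Z\le\epsilon^{-K}e^{-\mu t}\|\phi[0]-\phi^\epsilon[0]\|_Z .$$

*(b) For all these solutions and all $t\ge0$, we have $|\phi-q(z/\epsilon)|\le C\epsilon$, and the zero set of $\phi(t)$ is within Hausdorff distance $C\epsilon^2$ of $\Gamma_t$.*

*(c) If $\beta$ and $\Gamma$ are $T$-periodic in $t$, or both stationary, then $\phi^\epsilon$ can be chosen with the same property.*

A front running through a static medium cannot satisfy (3), because it can be translated in time. Suppose $\Omega=\mathbb R^l\times\mathbb T^{n-l}$, $\beta=\beta(x)=\beta(x+\mathbf e)$, and $\Omega_\pm(t+T)=\Omega_\pm(t)+\mathbf e$ for all real $t$, with $\mathbf e\ne0$ in $\mathbb R^l$. Then $\alpha_0=-z_t|_\Gamma$ is a nonzero periodic solution of $J\alpha=0$. We call $\Gamma$ *orbitally stable* if for every solution $\alpha$ there is a number $c$ such that

$$|c|+e^{\mu_0(t-t_0)}\|(\alpha-c\alpha_0)[t]\|_j\le C_j\|\alpha[t_0]\|_j,\qquad t\ge t_0,\ j\in\mathbb Z. \tag{4}$$

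**Theorem 2.** *Let $\Gamma$ be such a regular, orbitally stable solution of (2). There are $C,K$ such that, for all small $\epsilon$, equation (1) has a solution with*

$$\phi^\epsilon(t+T_\epsilon,x+\mathbf e)=\phi^\epsilon(t,x),\qquad |T_\epsilon-T|\le C\epsilon^2 .$$

*Its zero set is within $C\epsilon^2$ of $\Gamma_{Tt/T_\epsilon}$ for all $t$. Every solution starting within $\epsilon^{11K}$ of $\phi^\epsilon[0]$ in $Z$ converges to a time translate of $\phi^\epsilon$, at the exponential rate $\mu/3$.*

Below, constants $C$ are independent of $\epsilon$ and of time. The exponent $K$ depends only on $k$ and is enlarged finitely many times.

### 2.2 The approximate solution

Let $\phi_\pm$ be the zeros of $f+\epsilon h$ near $\pm1$. Let $r>0$ be the small number fixed in Section 2.3.

**Lemma 1.** *Under the hypotheses of Theorem 1, for each $N\ge 3$ there is a function $\phi_a$, equal to $\phi_\pm$ outside $|z|\le r/2$, with the following properties.*

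*(i) The residual $\mathcal R=\mathcal L\phi_a+\epsilon^{-2}(f(\phi_a)+\epsilon h)$ and its derivatives of order at most $k+4$ are $O(\epsilon^N)$. Derivatives of $\phi_a$ of order $j$ are $O(\epsilon^{-j})$.*

*(ii) $\phi_a=q(z/\epsilon)+\epsilon\phi_1(y,z/\epsilon)+O(\epsilon^2)$, with $\phi_1$ bounded and even in its second argument. This expansion may be differentiated in $y$.*

*(iii) Put $P=-\mathcal L-\epsilon^{-2}f'(\phi_a)$ and $\chi=\epsilon^{1/2}\partial_z\phi_a$. Then $\|\chi-\epsilon^{-1/2}q'(z/\epsilon)\|_{L^2(dz)}\le C\epsilon$, and for every function $\alpha(y)$,*

$$\|P(\alpha\chi)-\chi J\alpha\|_{L^2(dz)}\le C\epsilon\,(|\alpha|+|\nabla\alpha|+|\nabla^2\alpha|). \tag{5}$$

*Proof.* Set $\phi=U(y,\zeta)$ with $\zeta=z/\epsilon-\epsilon Y(y)$. Then $\epsilon^2$ times the residual equals

$$U_{\zeta\zeta}+f(U)+\epsilon h+\epsilon HU_\zeta+\epsilon^2\mathcal L_zU-\epsilon^3(\mathcal L_zY)U_\zeta-2\epsilon^3g^{ab}\partial_aY\,\partial_bU_\zeta+\epsilon^4g^{ab}\partial_aY\partial_bY\,U_{\zeta\zeta},$$

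with coefficients evaluated at $z=\epsilon\zeta+\epsilon^2Y$. Expand $U=q+\sum_{j\ge1}\epsilon^jU_j$ and $Y=\sum_{j\ge0}\epsilon^jY_j$. With $L=-\partial_\zeta^2-f'(q)$, equation (2) gives

$$LU_1=h-\hat hq',\qquad LU_2=\tfrac12f''(q)U_1^2-\hat hU_1'+H_z(y,0)\zeta q',$$

$$LU_j=(JY_{j-3})\,q'+F_j\qquad(j\ge3), \tag{6}$$

where $F_j$ involves only $U_1,\dots,U_{j-1}$ and $Y_0,\dots,Y_{j-4}$.

We work with functions that tend exponentially to constants as $\zeta\to\pm\infty$, with all derivatives and uniformly in $y$. If $F$ is in this class and $\int Fq'=0$, then $LU=F$ has exactly one solution in the class with $U(y,0)=0$, namely

$$U=-q'(\zeta)\int_0^\zeta q'(\zeta')^{-2}\Big(\int_{-\infty}^{\zeta'}Fq'\Big)d\zeta'.$$

The first equation is solvable by the definition of $\hat h$, and $U_1$ is even. The second has an odd right side, so it is solvable too. For (6) we need $JY_{j-3}=-\int F_jq'/\int q'^2$. By (3) and Duhamel's formula, the solution with zero data at $t=0$ is bounded with all its derivatives. In the periodic or stationary case we integrate from $t=-\infty$ instead, which preserves that symmetry.

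Truncate at a high order and glue to $\phi_\pm$ with a cutoff in $z$. The limits of the truncated $U$ are Taylor polynomials of $\phi_\pm$, so (i) follows. So do (ii), with $\phi_1=U_1-Y_0q'$, and the first claim in (iii).

Differentiating the definition of $\mathcal R$ in $z$ gives

$$P\chi=H_z\chi+\epsilon^{1/2}\big[(\partial_z\mathcal L_z)\phi_a-\partial_z\mathcal R\big].$$

Moreover $P(\alpha\chi)=\alpha P\chi-\chi\mathcal L_z\alpha-2g^{ab}\partial_a\alpha\,\partial_b\chi$. The functions $z\chi$, $\partial_y\chi$ and $\epsilon^{1/2}\partial_y^j\phi_a$, $j\geq1$, are $O(\epsilon)$ in $L^2(dz)$. This proves (5). ∎

### 2.3 A frame that moves with the front

Define a new time by $\tau=t(y,\varsigma(z))$ in the collar and $\tau=t$ outside. Here $\varsigma=0$ for $|z|\le r$, $\varsigma=z$ for $|z|\ge r_1$, and $0\le\varsigma'\le1+\eta_0$. On $\Gamma$ we have $g^{ab}t_at_b+t_z^2=-1/\beta$. Hence

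$$g(\nabla\tau,\nabla\tau)\le-1/\beta+\big((1+\eta_0)^2-1\big)t_z^2+O(r_1).$$

This is uniformly negative if $\eta_0$ and $r_1$ are small, and we fix $r=\eta_0r_1/4$. Put

$$\nu=-1/g(\nabla\tau,\nabla\tau),\quad X=-\nu\nabla\tau,\quad G=\nu g^{-1}+X\otimes X,\quad d\lambda=\nu^{-1}e^{-\gamma\tau}dm .$$

Then $X\tau=1$, and $Xz=0$ for $|z|\le r$. The tensor $G$ is tangent to the slices $\Sigma_\tau=\{\tau=\text{const}\}$ and uniformly positive on them. The measure $\lambda$ is comparable to $dt\,dx$.

Let $\ell=\frac12\operatorname{div}_\lambda X$. Transport by $X+\ell$ identifies the spaces $L^2(\Sigma_\tau)$ unitarily with one Hilbert space, in which $X+\ell$ becomes $\partial_\tau$. We write it as a prime. Since $\nu g^{-1}=G-X\otimes X$, integration by parts gives

$$\nu P\psi=\psi''+\gamma\psi'+(A(\tau)-C_0)\psi. \tag{7}$$

Here $C_0$ is a constant to be chosen, and $A(\tau)$ is the self-adjoint operator with form

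$$a_\tau(\psi,\psi)=\int_{\Sigma_\tau}G(d\psi,d\psi)-\epsilon^{-2}\nu f'(\phi_a)\psi^2+(C_0-X\ell-\ell^2-\gamma\ell)\psi^2 .$$

Choose an odd function $\Theta(z)$, with $\Theta'=1$ for $|z|\le r/2$, $\Theta'=0$ for $|z|\ge r$, and $\Theta'$ nonincreasing in $|z|$. Extend $\Theta$ by constants, so that $X\Theta=0$ everywhere. From now on $\zeta=\Theta/\epsilon$. Put $b_0=q''/q'$, which is odd and bounded, and define on each slice

$$D\psi=d\psi-\epsilon^{-1}b_0(\zeta)\psi\,d\Theta,\qquad \|\psi\|_V^2=\|\psi\|^2+\|D\psi\|^2+\epsilon^{-2}\big\|\sqrt{1-\Theta'^2}\,\psi\big\|^2 .$$

**Lemma 2.** *For a suitable $C_0$ and small $\epsilon$,*

$$a_\tau(\psi,\psi)\ge C^{-1}\|\psi\|_V^2,\qquad |(\partial_\tau^ja_\tau)(\psi_1,\psi_2)|\le C\|\psi_1\|_V\|\psi_2\|_V\quad(0\le j\le3).$$

*Proof.* Let $V_0=-f'(q)=b_0'+b_0^2$. By Lemma 1(ii), $-f'(\phi_a)=V_0(\zeta)+\epsilon b_1+O(\epsilon^2)$, where $b_1$ is odd in $\zeta$. The remainder stays $O(\epsilon^2)$ under powers of $X$. Expand $G(D\psi,D\psi)$, integrate the cross term by parts, and use $G(d\Theta,d\Theta)=\nu\Theta'^2$. We obtain

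$$a_\tau(\psi,\psi)=\int G(D\psi,D\psi)+\epsilon^{-2}\nu(1-\Theta'^2)V_0\psi^2+\epsilon^{-1}b\,\psi^2+(C_0+V_1)\psi^2. \tag{8}$$

Here all $X^jV_1$ are bounded. The function $b=b(\cdot,\zeta)$ is odd in $\zeta$, and it is bounded together with its derivatives in the space-time variable. Also $V_0\ge C^{-1}$ wherever $\Theta'<1$.

For every such $b$ we claim that

$$\epsilon^{-1}\Big|\int b\,\psi_1\psi_2\Big|\le C\big(\|\psi_1\|\,\|\psi_2\|_V+\|\psi_1\|_V\|\psi_2\|\big). \tag{9}$$

Split $b=(1-\Theta'^2)b+\Theta'^2b$. The first part is controlled by the last term of the $V$-norm. For the second, put $B=q'^{-2}\int_{-\infty}^\zeta b\,q'^2$. Since $b$ is odd and $q'$ is comparable to $e^{-\sqrt{|f'(1)|}\,|\zeta|}$, the function $B$ is bounded. It satisfies $B_\zeta+2b_0B=b$, so

$$\partial_z(B\psi_1\psi_2)=\epsilon^{-1}\Theta'b\,\psi_1\psi_2+B(\psi_1D_z\psi_2+\psi_2D_z\psi_1)+O(|\psi_1\psi_2|).$$

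Multiplying by $\Theta'$ and integrating by parts proves (9). The lower bound and the case $j=0$ now follow from (8).

To differentiate $a_\tau$, take $\psi_i$ with $X\psi_i=-\ell\psi_i$. Because $X\Theta=0$, the Lie derivative of $D\psi_i$ along $X$ is $-\ell D\psi_i-\psi_i\,d\ell$, and $X$ does not act on $\zeta$. Thus every derivative of (8) consists of terms of the same four types, with bounded coefficients, and of bounded multiples of $\psi_1D\psi_2$ and $\psi_2D\psi_1$. Oddness in $\zeta$ is preserved, so (9) applies again. ∎

**Lemma 3.** *For each $\psi$ on $\Sigma_\tau$ there is a function $\alpha$ on $\Gamma_\tau$, depending linearly on $\psi$, with*

$$\|\psi-\alpha\chi\|\le C\epsilon\|\psi\|_V,\qquad\|\alpha\|_{H^1(\Gamma_\tau)}\le C\|\psi\|_V .$$

*Proof.* Where $\Theta'<1/2$, the $L^2$ norm of $\psi$ is at most $C\epsilon\|\psi\|_V$. On the interval where $\Theta'\ge1/2$, put $e=\epsilon^{-1/2}q'(\zeta)$ and $\alpha=\int e\psi\,dz/\int e^2dz$. We have $D\psi=e\,d(\psi/e)$. Hardy's inequality with an exponential weight therefore gives

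$$\int(\psi-\alpha e)^2dz\le C\epsilon^2\int(D_z\psi)^2dz .$$

Lemma 1(iii) lets us replace $e$ by $\chi$. The derivatives of $\alpha$ along $\Gamma_\tau$ are averages of the corresponding components of $D\psi$, which gives the second bound. ∎

### 2.4 The linear estimate

By (7) and Lemma 2, the energy $\|\psi'\|^2+a_\tau(\psi,\psi)$ of a solution of $P\psi=0$ grows at most like $e^{C_1\tau}$, with $C_1\ge1$ independent of $\epsilon$.

For $R\geq1$ choose a smooth weight $W(\tau)$ with $W=\mu\tau$ for $\tau\le R$, $W'=-C_1$ for $\tau\ge R+1$, and $-C_1\le W'\le\mu$ throughout. We take the derivatives of $W$ bounded uniformly in $R$. Put

$$P_W=e^W\nu Pe^{-W},\qquad J_W=e^W\nu Je^{-W}.$$

In this subsection, unmarked norms and inner products are those of $L^2(d\lambda)$.

**Proposition 4.** *Let $w\in L^2_\tau V\cap H^1_\tau L^2$ vanish for $t<0$, and let $P_Ww=F\in L^2$. For small $\epsilon$ we have $\|w\|\le C\|F\|$, with $C$ independent of $\epsilon$ and $R$.*

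*Proof.* Put $I=\|F\|+\|w\|$. By (7),

$$w''+\delta(\tau)w'+Aw=F_1,\qquad\|F_1\|\le CI,\qquad\delta=\gamma-2W'\ge\gamma-2\mu>0. \tag{10}$$

We use $a_\tau$ to define the norm of $L^2V$, and fix $C_2\geq1$ with $|a'_\tau|\le C_2a_\tau$. The values of $a_\tau$ before the support of $w$ begins play no role in Steps 1 and 2.

*Step 1: spatial regularity.* Let $\Lambda=3C_2$, $v=(\Lambda+\partial_\tau)^{-1}w$ and $v^*=(\Lambda-\partial_\tau)^{-1}v$. Since $a_\tau\le e^{C_2|\tau-\tau'|}a_{\tau'}$, both resolvents have norm at most $(\Lambda-C_2/2)^{-1}$ on $L^2V$. Hence

$$\int a_\tau(w,v^*)=\int a_\tau(v,v)-\int a_\tau'(v,v^*)\ge\tfrac12\|v\|_{L^2V}^2 .$$

Test (10) with $v^*=(\Lambda^2-\partial_\tau^2)^{-1}w$. All other terms are $O(I^2)$, so

$$\|v\|_{L^2V}\le CI. \tag{11}$$

*Step 2: half a time derivative.* Take an even $\kappa\in C_c^\infty(-1,1)$ with $\kappa(0)=1$, and set

$$Mw(\tau)=-\,\mathrm{p.v.}\int\frac{\kappa(\tau-\tau')}{\tau-\tau'}\,w(\tau')\,d\tau'.$$

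This operator is bounded and skew-adjoint. Its symbol is $i\,\mathfrak m(\xi)$, with $\mathfrak m(\xi)\to\pm\pi$ as $\xi\to\pm\infty$. Test (10) with $Mw$. The first term is $-\langle w',Mw'\rangle=0$.

The commutator $[M,\sqrt\delta]$ has a kernel with bounded derivatives, supported in $|\tau-\tau'|\le1$. With $w_1=\sqrt\delta\,w$, Plancherel's theorem therefore gives

$$\langle\delta w',Mw\rangle=\langle w_1',Mw_1\rangle+O(\|w\|^2)\ge C^{-1}\|w\|_{H^{1/2}_\tau L^2}^2-C\|w\|^2 .$$

Since $a_\tau$ is symmetric and the kernel of $M$ is odd,

$$\int a_\tau(w,Mw)=-\frac12\iint\kappa(\tau-\tau')\,\frac{a_\tau-a_{\tau'}}{\tau-\tau'}\big(w(\tau),w(\tau')\big)\,d\tau\,d\tau' .$$

The singularity has cancelled. Substitute $w=\Lambda v+v'$ and integrate by parts once in each variable. This involves at most three derivatives of $a_\tau$, so Lemma 2 bounds the result by $C\|v\|_{L^2V}^2$. With (11),

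$$\|w\|_{H^{1/2}_\tau L^2}\le CI. \tag{12}$$

*Step 3: low frequencies.* Let $w_\eta$ be the mollification of $w$ in $\tau$ at a small scale $\eta$. By (12), $\|w-w_\eta\|\le C\eta^{1/2}I$. By (11), $\|w_\eta\|_{L^2V}\le C_\eta I$. Lemma 3 provides $\alpha$ with

$$\|w_\eta-\alpha\chi\|\le C_\eta\epsilon I,\qquad\|\alpha\|_{L^2H^1}\le C_\eta I .$$

Since $W'\le\mu<\mu_0$, hypothesis (3) with $j=-1$ shows that the forward Green operator of $J_W$ is bounded from $L^2H^{-2}$ to $L^2H^{-1}$. Its transpose gives a solution of $J_W^*\alpha^*=\alpha$ with $\|\alpha^*\|_{L^2H^2}\le C_\eta I$. The equation and interpolation bound the time derivatives as well, so $\|\alpha^*\|_{H^2(\Gamma)}\le C_\eta I$.

The operators $P$ and $J$ are symmetric with respect to $m$ and its restriction to $\Gamma$. Thus $P_W^*=P_{\gamma\tau-W}$ and $J_W^*=J_{\gamma\tau-W}$. On the support of $\chi$, the function $\tau$ does not depend on $z$. Therefore (5) gives

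$$\|P_W^*(\alpha^*\chi)-\alpha\chi\|\le C_\eta\epsilon I,$$

and hence $|\langle w,\alpha\chi\rangle|\le C_\eta I(\|F\|+\epsilon I)$. Writing $\|w\|^2=\langle w,w-w_\eta\rangle+\langle w,w_\eta\rangle$, we conclude that

$$\|w\|^2\le C\eta^{1/2}I^2+C_\eta I\,(\|F\|+\epsilon I).$$

Choosing first $\eta$ and then $\epsilon$ small proves the proposition. ∎

### 2.5 Proof of Theorem 1

Let $S(t,t_0)$ be the propagator of $P\psi=0$ on $Z$. We first show that

$$\|S(t,t_0)\|\le\epsilon^{-K}e^{-\mu(t-t_0)},\qquad t\ge t_0\ge0. \tag{13}$$

Let $\psi$ have data $\mathbf u$ at $t_0$. Let $\theta(t)$ rise from $0$ to $1$ on $[t_0,t_0+\epsilon]$. On this short interval the norm $\|\psi_t\|+\|\nabla\psi\|+\epsilon^{-1}\|\psi\|$ grows by a bounded factor. Hence $\|P(\theta\psi)\|_{L^2}\le\epsilon^{-K}\|\mathbf u\|_Z$.

By the choice of $C_1$, Proposition 4 applies to $w=e^W\theta\psi$. Letting $R\to\infty$ gives

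$$\|e^{\mu(t-t_0)}\psi\|_{L^2(t\ge t_0)}\le C\epsilon^{-K}\|\mathbf u\|_Z .$$

Now write the equation as

$$\psi_{tt}+\gamma\psi_t+(\gamma^2-\Delta)\psi=\big(\gamma^2+\epsilon^{-2}\beta f'(\phi_a)\big)\psi .$$

The propagator of the left side decays like $e^{-\gamma t/2}$ in each energy space, and Duhamel's formula gains one derivative. So a weighted $L^2H^j$ bound on $\psi$ yields weighted $L^2$ and $L^\infty$ bounds in $H^{j+1}\times H^j$, at the cost of a factor $C\epsilon^{-j-2}$. After $k$ steps we have (13), with $K$ independent of $N$.

Take $N=30K$ and $\phi=\phi_a+\psi$. Then $\beta P\psi=\beta\mathcal R+\mathcal N(\psi)$, where $\mathcal N(0)=0$. Since $k>n/2$, for $\|\psi_i\|_{H^k}\le1$ we have

$$\|\mathcal N(\psi_1)-\mathcal N(\psi_2)\|_{H^{k-1}}\le\epsilon^{-K}\big(\|\psi_1\|_{H^k}+\|\psi_2\|_{H^k}\big)\|\psi_1-\psi_2\|_{H^k}. \tag{14}$$

Duhamel's formula gives, on any interval $[0,t]$ where $\|\psi\|_{H^k}\le 1$,

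$$\sup\|\psi\|_Z\le\epsilon^{-K}\|\psi[0]\|_Z+C\epsilon^{N-K}+C\epsilon^{-2K}\sup\|\psi\|_Z^2 .$$

By continuity, data with $\|\psi[0]\|_Z\le2\epsilon^{10K}$ give global solutions with $\|\psi[t]\|_Z\le3\epsilon^{9K}$. The solution $\phi^0$ with $\psi[0]=0$ stays within $C\epsilon^{N-K}$ of $\phi_a$.

For the difference of two such solutions, use (13) with a slightly larger rate, together with (14) and Gronwall's inequality. The rate loses only $O(\epsilon^{7K})$. This proves (a) with $\phi^\epsilon=\phi^0$.

Lemma 1(ii) and Sobolev embedding give $|\phi-q(z/\epsilon)|\le C\epsilon$. Thus $\phi$ has the sign of $z$ wherever $|z|\ge C'\epsilon^2$. Since $|z|$ is comparable to the distance from $\Gamma_t$, this proves (b).

In the periodic case, $\phi^0[t+T]-\phi^0[t]$ decays exponentially by the difference estimate. So $\phi^0(\cdot+jT)$ converges to a periodic solution within $C\epsilon^{N-K}$ of $\phi_a$, which we take as $\phi^\epsilon$. In the stationary case, all its time translates are periodic and converge to one another, so they coincide. This proves (c). ∎

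### 2.6 Proof of Theorem 2

By (4), the solution of $J\alpha=0$ produced by an impulse $F(t_0)$ at time $t_0$ has the form

$$c_{t_0}(F)\,\alpha_0(t)+\mathcal U(t,t_0)F .$$

Here $c_{t_0}$ is a bounded linear functional, periodic in $t_0$, and $\mathcal U$ decays at the rate $\mu_0$. For a fixed time $R$, the operator

$$\mathcal GF(t)=\alpha_0(t)\int_R^tc_{t_0}(F)\,dt_0+\int_{-\infty}^t\mathcal U(t,t_0)F\,dt_0 \tag{15}$$

solves $J\mathcal GF=F$.

*Step 1: a periodic approximation.* If $F$ is periodic, (15) shows that $F=J(Y+\varpi\,t\alpha_0)$ with $Y$ periodic and $\varpi$ constant.

Use $\omega t$ as the time variable in (1), where $\omega=1+\epsilon^2\sum_j\epsilon^j\varpi_j$. Repeat Lemma 1 about $\Gamma$, with the rescaled metric. The coefficients are periodic and smooth in $\omega$. The front $\Gamma_{\omega t}$ is, to first order, the displacement of $\Gamma$ by $(\omega-1)t\alpha_0$. Therefore $\partial_\omega H(y,0)=J(t\alpha_0)$ at $\omega=1$.

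The first two equations of the expansion are unchanged. In (6), $JY_{j-3}$ is replaced by $J(Y_{j-3}+\varpi_{j-3}t\alpha_0)$, and $F_j$ also depends on the earlier $\varpi_i$. So all orders can be solved periodically. In the original time,

$$\phi_a(t+T/\omega,x+\mathbf e)=\phi_a(t,x).$$

Lemmas 1–3 remain valid in the rescaled time. The $O(\epsilon^2)$ change in $J$ is absorbed by the error in (5).

*Step 2: the linear estimate.* Let $n_R=e^{W-\mu R}\alpha_0$. Its $L^2L^2$ and $L^2H^1$ norms are comparable to $1$.

The conjugated operator $e^W\mathcal Ge^{-W}$ is bounded from $L^2H^{-2}$ to $L^2H^{-1}$, uniformly in $R$. Indeed, $e^{W(t)-W(t_0)}$ decays exponentially in $|t-t_0|$ when $t_0$ lies between $R$ and $t$. For compactly supported $\alpha$, the difference $\mathcal GJ\alpha-\alpha$ is a multiple of $\alpha_0$. By transposition, $J_W^*\alpha^*=\alpha$ is solvable, with the bound used in Proposition 4, whenever $\alpha\perp n_R$.

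It follows that Proposition 4 holds on the whole time axis for all $w$ with $\langle w,n_R\chi\rangle=0$. Steps 1 and 2 of its proof are unchanged. In Step 3 we subtract from $\alpha$ its projection on $n_R$, which does not change $\langle w,\alpha\chi\rangle$.

Put $\Psi=-\epsilon^{1/2}\partial_t\phi_a$. Then $\Psi=\alpha_0\chi+O(\epsilon)$ in $L^2(\Sigma_\tau)$, and $P\Psi=\epsilon^{1/2}\partial_t\mathcal R=O(\epsilon^N)$. Take $\theta\psi$ as in Section 2.5, translating time so that $t_0=0$. Choose $c$ so that $w=e^W(\theta\psi-c\Psi)$ is orthogonal to $n_R\chi$. This is possible because $\langle e^W\Psi,n_R\chi\rangle$ is comparable to $e^{\mu R}$. We obtain

$$\|w\|\le C\epsilon^{-K}\|\mathbf u\|_Z+C|c|\,\epsilon^Ne^{\mu R}.$$

Also $|c|\le C\|w\|$, because $w=-ce^W\Psi$ for $t<0$. The last term can therefore be absorbed when $\epsilon^Ne^{\mu R}$ is small.

Let $\Phi(t)=\phi_a[t]$, $L_\epsilon=2K\mu^{-1}|\log\epsilon|$ and $N=30K$. Take $R$ to exceed $L_\epsilon$ by a constant, and raise the regularity as in Section 2.5. After renaming $c$, we have for $0\le t-t_0\le L_\epsilon$

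$$|c|\le\epsilon^{-K}\|\mathbf u\|_Z,\qquad\|S(t,t_0)\mathbf u-c\,\Phi'(t)\|_Z\le\epsilon^{-K}e^{-\mu(t-t_0)}\|\mathbf u\|_Z. \tag{16}$$

We take $K$ large enough that (14), (16) and $\|\Phi'\|+\|\Phi''\|\le\epsilon^{-K}$ hold at both Sobolev orders $k$ and $k+2$. In particular $\|S(t,t_0)\|\le2\epsilon^{-2K}$ on these intervals.

*Step 3: iteration.* Let $\Xi$ be either $\Phi$ or an exact solution. In the second case, assume that on each interval of length $L_\epsilon+1$ it is within $\epsilon^{10K}$ of a time translate of $\Phi$, together with its first two time derivatives.

Suppose $d=\|\phi[t_0]-\Xi(t_1)\|_Z\le\epsilon^{10K}$. By Duhamel's formula, (14) and (16), the two remain within $C\epsilon^{-2K}d+\epsilon^{N-3K}$ of each other for a time $L_\epsilon$. Since $\epsilon^{-K}e^{-\mu L_\epsilon}=\epsilon^K$, Taylor expansion in $c$ then gives

$$\|\phi[t_0+L_\epsilon]-\Xi(t_1+L_\epsilon+c)\|_Z\le2\epsilon^Kd+\epsilon^{N-3K},\qquad|c|\le\epsilon^{-K}d. \tag{17}$$

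The contributions of $\mathcal N$, of $\Xi'-\Phi'$ and of the Taylor remainder that are proportional to $d$ total $O(\epsilon^{3K}L_\epsilon d)$. The terms $\epsilon^{N-3K}$ are absent when $\Xi$ is exact.

Iterate (17) at order $k+2$, with $\Xi=\Phi$, for the solution $\phi^0$ with $\phi^0[-1]=\Phi(-1)$. This solution is global, and on each interval of the iteration it is within $\epsilon^{N-6K}$ of a translate of $\Phi$. Expressing time derivatives through (1), we see that $\phi^0$ qualifies as $\Xi$ at order $k$.

Now iterate (17) with $\Xi=\phi^0$. Whenever $d=\|\phi[0]-\phi^0[0]\|_Z\le\epsilon^{10K}$, the distances and the shifts decrease geometrically, with ratio $2\epsilon^K$. So there is $t_*$ with $|t_*|\le2\epsilon^{-K}d$ and

$$\|\phi[t]-\phi^0[t+t_*]\|_Z\le\epsilon^{-3K}e^{-\mu t/3}d. \tag{18}$$

Apply (18) to $\phi=\phi^0(t+T/\omega,x+\mathbf e)$, for which $d\le2\epsilon^{N-6K}$, and put $T_\epsilon=T/\omega-t_*$. The sequence $\phi^0(t+jT_\epsilon,x+j\mathbf e)$ is then Cauchy. Its limit $\phi^\epsilon$ is a pulsating solution, and

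$$\|\phi^\epsilon[t]-\phi^0[t]\|_Z\le C\epsilon^{N-9K}e^{-\mu t/3},\qquad t\geq 0 .$$

Stability follows from (18). The zero set is located on one period as in Theorem 1(b), and then for all $t$ by periodicity. ∎

## 3. Front Motion in 1D

Let $\beta=\beta(x)$, and let $x=s(t)$ be the front. Put $p=\sqrt\beta\,\dot s/\sqrt{1-\dot s^2}$ and $E=\sqrt{\beta+p^2}$. Then (2) becomes

$$\dot s=\frac pE,\qquad\dot p=-\gamma p-\frac{\beta'(s)}{2E}-\hat h\beta(s). \tag{19}$$

Every orbit that converges to a hyperbolic sink satisfies (3), so Theorem 1 applies to it.

An analysis of a single Gaussian site in [1] suggested pinning for every bias. A periodic array behaves differently. Let $\beta$ be nonconstant and $1$-periodic on $\mathbb R$, take $\hat h\le0$, and define

$$h_c=\max\frac{\beta'}{2\beta^{3/2}},\qquad h_r=\gamma\max\frac{\sqrt{\beta_{\max}-\beta}}{\beta}.$$

**Theorem 3.** *For all sufficiently small $\epsilon$ the following hold.*

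*(a) If $|\hat h|<h_c$ is a regular value of $\beta'/(2\beta^{3/2})$, then (1) has an exponentially stable stationary kink in each cell.*

*(b) If $|\hat h|>\min(h_r,h_c)$, then (1) has an orbitally exponentially stable pulsating kink with positive speed.*

*In particular, both kinds of kink exist for almost every $|\hat h|\in(h_r,h_c)$. This interval is nonempty when $\gamma$ is small.*

*Proof.* (a) The function $\beta'/(2\beta^{3/2})$ has mean zero, so it crosses the level $|\hat h|$ with positive slope in each cell. At such a point, (19) has an equilibrium with trace $-\gamma$ and determinant $\sqrt\beta\,(\beta'/2\beta^{3/2})'>0$. Apply Theorem 1(c).

(b) Along orbits with $p>0$,

$$\frac{dE}{ds}=|\hat h|\beta-\gamma\sqrt{E^2-\beta}.$$

If $|\hat h|>h_r$, the right side is positive at a level $E_-$ slightly above $\sqrt{\beta_{\max}}$. It is negative at a large level $E_+$. The map that advances $s$ by one sends $[E_-,E_+]$ into itself, so it has a fixed point. If $|\hat h|>h_c$, then $\dot p>0$ for small $p>0$ and $\dot p<0$ for large $p$, and the same argument applies to $p$.

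We obtain an orbit with $s(t+T)=s(t)+1$ and $0<\dot s<1$. The vector field (19) has divergence $-\gamma$, so the Floquet multipliers are $1$ and $e^{-\gamma T}$. Thus (4) holds and Theorem 2 applies. ∎

Such coexistence is familiar from the driven damped pendulum and from chains of oscillators with inertia [15]. Theorem 3 establishes it for equation (1) itself.

## 4. Front Motion in 2D

Let $\beta=\beta(x)$. Stationary solutions of (2) are the critical points of

$$\mathcal A(\Gamma)=\int_\Gamma\sqrt\beta\,dS+\hat h\int_{\Omega_-}\beta\,dx,$$

with the volume measured from a reference front if it is infinite. The next result holds in every dimension.

**Theorem 4.** *Let $\Gamma_*$ be a critical point of $\mathcal A$ whose second variation, as an operator $A_*$ on $L^2(\Gamma_*,\sqrt\beta\,dS)$, has lowest eigenvalue $\lambda_1>0$. Then Theorem 1 applies to $\Gamma_*$, and to every regular solution of (2) that converges smoothly to it, for every*

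$$0<\mu<\mu_*=\gamma/2-\sqrt{(\gamma^2/4-\lambda_1)_+}.$$

*The resulting solutions of (1) converge to the stationary kink at $\Gamma_*$. All smooth fronts with initial position and velocity close to $(\Gamma_*,0)$ in a sufficiently high Sobolev norm are included.*

*Proof.* For the Euclidean displacement $w=\alpha/\sqrt\beta$, the linearized law at $\Gamma_*$ is $w_{tt}+\gamma w_t+A_*w=0$. For $\mu<\mu'<\mu_*$, the operator $A_*-\gamma\mu'+\mu'^2$ is positive. The energies

$$\mathcal E_j=\big\|A_*^{(j-1)/2}(w_t+\mu'w)\big\|^2+\big\langle(A_*-\gamma\mu'+\mu'^2)A_*^{j-1}w,w\big\rangle$$

are equivalent to the squared norms in (3), and they satisfy $\dot{\mathcal E}_j\le-2\mu'\mathcal E_j$.

A convergent front is eventually a graph over $\Gamma_*$. Its linearized equation differs from the one above by coefficients that tend smoothly to zero. Including the perturbed principal part in the energy gives $\dot{\mathcal E}_j\le(-2\mu'+o(1))\mathcal E_j$, and hence (3).

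By Duhamel's formula and induction, the coefficients $Y_j,U_j$ of Lemma 1 converge to the stationary ones. So $\phi_a[t]$ converges to the stationary approximation. The solution $\phi^\epsilon$ therefore enters the basin given by Theorem 1 for $\Gamma_*$.

Finally, for small graphs (2) is a quasilinear wave equation. Fix $j_0>n/2+3$. The same energies and the standard product and commutator estimates [16] give

$$\dot{\mathcal E}_j\le\big(-2\mu'+C_j\mathcal E_{j_0}^{1/2}\big)\mathcal E_j,\qquad j\ge j_0,$$

as long as $\mathcal E_{j_0}$ is small. Small data thus produce global solutions that decay in every Sobolev norm. ∎

Let $\beta=\beta(\rho)$ be radial on an annulus, and let $\rho=\rho_*$ be a stationary circle. Then $A_*=-\rho_*^{-2}\partial_\theta^2+\Delta_*$, where $\Delta_*$ is the determinant of the linearized radial system. For $\hat h=0$,

$$\Delta_*=-\frac1{\rho_*^2}+\frac{\beta''\beta-\beta'^2}{2\beta^2}\bigg|_{\rho_*},$$

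as in [1]. The angular term is nonnegative. Hence every circle that is a hyperbolic sink of the radial system gives a stationary kink of (1) that is also stable under nonradial perturbations. Theorem 4 covers each radial orbit that tends to this circle inside the annulus, whatever its amplitude. It also covers noncircular closed curves near the circle, a case left open in [1].

For a square array of sites, take $\beta=b(x_1)b(x_2)$ on $\mathbb T\times\mathbb R$ and $h=0$. Along a line $x_2=\text{const}$ through a nondegenerate minimum of $b$, the second variation is

$$\int\sqrt\beta\,w_{x_1}^2+(\sqrt\beta)_{x_2x_2}\,w^2>0 .$$

These lines therefore carry stable pinned kinks.

## 5. Conclusions

The front law of [1] holds uniformly for $t\ge0$, with a position error $O(\epsilon^2)$, along every regular stable front motion. For running fronts the same is true after an $O(\epsilon^2)$ correction of the period. Stability of the reduced motion implies nonlinear stability in the field equation, at a rate independent of $\epsilon$ and for any positive damping. This confirms the predicted pinning and the stabilization of circular domains. It also shows that propagation need not fail where pinned states exist.

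The results require smooth fronts and initial data within a power of $\epsilon$ of a prepared kink. The admissible range of $\epsilon$ depends on $\beta$ and $\gamma$. Undamped oscillations over infinite times, and motion past singularities of the front, are not covered.

## References

1. H. G. Rotstein, A. Zhabotinsky, I. Epstein, *Dynamics of kinks in one- and two-dimensional hyperbolic models with quasi-discrete nonlinearities*, arXiv:nlin/0002043.
2. J. C. Neu, *Kinks and the minimal surface equation in Minkowski space*, Physica D 43 (1990).
3. H. G. Rotstein, A. A. Nepomnyashchy, *Dynamics of kinks in two-dimensional hyperbolic models*, Physica D 136 (2000).
4. R. L. Jerrard, *Defects in semilinear wave equations and timelike minimal surfaces in Minkowski space*, arXiv:0909.3548.
5. B. Galvão-Sousa, R. L. Jerrard, *Accelerating fronts in semilinear wave equations*, arXiv:1301.5609.
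6. M. del Pino, R. L. Jerrard, M. Musso, *Interface dynamics in semilinear wave equations*, arXiv:1808.02471.
7. D. Hilhorst, M. Nara, *Singular limit of a damped wave equation with a bistable nonlinearity*, SIAM J. Math. Anal. 46 (2014).
8. R. Folino, C. Lattanzio, C. Mascia, *Motion of interfaces for a damped hyperbolic Allen–Cahn equation*, arXiv:1802.05038.
9. T. Gallay, R. Joly, *Global stability of travelling fronts for a damped wave equation with bistable nonlinearity*, arXiv:0710.0794.
10. W. Ding, F. Hamel, X.-Q. Zhao, *Bistable pulsating fronts for reaction-diffusion equations in a periodic habitat*, arXiv:1408.0723.
11. G. B. Whitham, *Linear and Nonlinear Waves*, Wiley, 1974.
12. S. Kaplan, *Abstract boundary value problems for linear parabolic equations*, Ann. Scuola Norm. Sup. Pisa 20 (1966).
13. P. de Mottoni, M. Schatzman, *Geometrical evolution of developed interfaces*, Trans. Amer. Math. Soc. 347 (1995).
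14. X. Chen, *Spectrum for the Allen–Cahn, Cahn–Hilliard, and phase-field equations for generic interfaces*, Comm. Partial Differential Equations 19 (1994).
15. A. Carpio, L. L. Bonilla, *Oscillatory wave fronts in chains of coupled nonlinear oscillators*, Phys. Rev. E 67 (2003).
16. L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Springer, 1997, Chapter 6.
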